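\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{The integral Khovanov homology of Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion determined the unreduced rational Khovanov homology of the $3$-strand pretzel links. We determine the unreduced integral Khovanov homology of every Montesinos link, and so of every pretzel link with any number of strands. The Bar-Natan complex over $\Z[H]$ is a direct sum of four kinds of small complexes, with multiplicities read off from continued fraction expansions of the slopes. All torsion has order two.
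\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the unreduced Khovanov homology, over $\Z$, of all Montesinos links. Most earlier computations concern pretzel links with three strands. After Suzuki \cite{Su} and Starkston \cite{St} had treated subfamilies, Manion \cite{M1} gave a formula over $\Q$ for all of them. He later found their reduced integral homology, for one choice of basepoint \cite{M2}. For more strands, Anokhina, Morozov and Popolitov \cite{AMP} proposed formulas in certain ranges of the parameters, and D\'iaz and Manch\'on \cite{DM} found many $\Z/2$ subgroups. Unreduced integral homology is understood for thin links \cite{Sh}, and is worked out explicitly for $P(1,1,n)$ in \cite{CM}. The closest structural result is Sch\"utz's theorem \cite{Sc} that closed $3$-braids have only torsion of order two. For six of Murasugi's seven families he obtains a decomposition into the first three pieces below.

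For $r_1,\dots,r_n\in\Q$, the Montesinos link $L(r_1,\dots,r_n)$ is formed by placing the rational tangles of these slopes side by side, and then joining the two top ends and the two bottom ends. The pretzel link $P(a_1,\dots,a_n)$ is $L(1/a_1,\dots,1/a_n)$.

The homological and quantum gradings are recorded by $t$ and $q$, and we put $s=q^2t$. A Laurent polynomial in front of a complex denotes a sum of shifted copies. Let $H$ have $q$-degree $-2$. We need four complexes over $\Z[H]$:
\[
\mathsf P=\Z[H],\quad
\mathsf K=[\mathsf P\xrightarrow{H}s\mathsf P],\quad
\mathsf L=[q^{-2}\mathsf P\xrightarrow{H^2}s\mathsf P],\quad
\mathsf T=[\mathsf K\xrightarrow{2}t\mathsf K].
\]
We call the first three the \emph{pawn}, the \emph{knight} and the \emph{long knight}. For a complex $C$ over $\Z[H]$, put
\[
\widehat C=C\otimes_{\Z[H]}q\,\Z[H][x]/(x^2-Hx),
\]
where the $H$ of $C$ acts on the right-hand factor as $H-2x$.

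\begin{theorem}\label{intro}
The unreduced Bar-Natan complex of an oriented Montesinos link $L$ is homotopy equivalent over $\Z[H]$ to $t^\alpha q^\beta\widehat{C_L}$, where
\[
C_L=(\pi_++q^{-2}\pi_-)\mathsf P\oplus(\kappa_++q^{-2}\kappa_-)\mathsf K\oplus\lambda\mathsf L\oplus\tau\mathsf T .
\]
The integers $\alpha,\beta$ and the Laurent polynomials $\pi_\pm,\kappa_\pm,\lambda,\tau$ in $s$ are given explicitly in Section~\ref{formula}. Consequently, with $\kappa=\kappa_++q^{-2}\kappa_-$, the free part of $Kh(L;\Z)$ has Poincar\'e polynomial
\[
t^\alpha q^\beta\Big((q+q^{-1})(\pi_++q^{-2}\pi_-)+(q^{-1}+tq^3)\big(\kappa+(1+q^{-2})\lambda\big)\Big),
\]
and the torsion is a sum of copies of $\Z/2$, with Poincar\'e polynomial
\[
t^\alpha q^\beta\big(tq\,\kappa+(tq^{-1}+tq+t^2q+t^2q^3)\tau\big).
\]
\end{theorem}

The homology formulas follow from the first statement by setting $H=0$. The theorem shows two features that the $3$-strand pretzel formulas do not. The number of long knights is unbounded, even for knots with three tangles. Also, the homology of a link can depend on the order of its tangles, and it does so only through $\tau$. We do not treat general arborescent links.

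Like \cite{M2}, the proof uses Bar-Natan's complexes for tangles \cite{BN1,BN2}. Our complexes for rational tangles repackage the zigzags of Thompson \cite{Th} and Iltgen--Lewark--Marino \cite{ILM}, in a calculus close to that of Kotelskiy--Watson--Zibrowius \cite{KWZ}. The new point is that tangle sum becomes the tensor product of modules over an algebra $A$ of rank eight. Modulo $2$, this is the group algebra of the dihedral group of order eight. Our use of strings, hooks and invertible modules is modelled on the representation theory of that group (see \cite{Ar,Cr}), but we prove what we need over $\Z$.

\section{The general formula}\label{formula}

\subsection{Slopes and their polynomials.}
Let $\rd r$ be the integer nearest to $r$, with $\rd{k+\frac12}=k$. Call $r$ a \emph{half} if $r\in\frac12+\Z$. If $r$ is not a half, put
\[
r'=\frac{y}{1-2|y|},\qquad y=r-\rd r .
\]
If $r$ is an integer then $r'=0$. Otherwise $r'$ has a smaller denominator than $r$, of the same parity. For $k\in\Z$, let $\bar k=0$ if $k$ is even and $\bar k=\sgn k$ if $k$ is odd. For $k\ge0$ put
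\[
u_k(s,w)=1+(1+w/s)(s^{-1}+\dots+s^{-k}),\qquad u_{-k}(s,w)=u_k(1/s,1/w).
\]

\begin{definition}
Each $r\in\Q$ has a polynomial $m_r(s,w)$, an integer $\nu(r)$, and one or two \emph{ends}, which are pairs $(h,d)$ of integers.
\begin{itemize}
\item $m_0=1$, $\nu(0)=0$, and the only end of $0$ is $(0,0)$.
\item $m_{1/2}=1+w/s$ and $\nu(\frac12)=1$. There is a \emph{top} end $(-1,1)$ and a \emph{bottom} end $(0,0)$.
\item Replacing $r$ by $r+1$ multiplies $m_r$ by $w$, fixes $\nu$, and adds $(0,1)$ to each end.
\item If $0<|r|<\frac12$, then $m_r$ is obtained from $m_{r'}$ by replacing each $w^k$ by $u_k$, and $\nu(r)=\nu(r')+2\sgn r$. Each end $(h,k)$ of $r'$ gives an end $(h-k-\bar k,\bar k)$ of $r$.
\end{itemize}
\end{definition}

\begin{definition}
Start from the tuple $(r_i^0)=(r_i)$. If the tuple $(r_i^j)$ contains no half, is not integral, and satisfies $\sum_i\rd{r_i^j}=0$, put $r_i^{j+1}=(r_i^j)'$. Otherwise stop, and put $\ell=j$. Let $\mu$ be the number of halves among the $r_i^\ell$, and let
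\[
D=\sum_i\rd{r_i^\ell},\qquad M_j(s,w)=\prod_i m_{r_i^j}(s,w).
\]
\end{definition}

When $\mu=0$, mirroring $L$ changes the sign of $D$. Mirroring dualizes the complex, and the four pieces are self-dual up to shift. We therefore assume from now on that \emph{$D\le0$ if $\mu=0$.}

\subsection{Formula for the pawns and long knights.}
An \emph{end} $g$ of $L$ is a choice of an end of each $r_i^\ell$. It determines an end of each $r_i^j$. Let $(h_j,d_j)$ be the sum of these over $i$. For $j<\ell$ we have
\begin{equation}\label{hd}
h_{j+1}=h_j+d_j+d_{j+1},\qquad d_j\equiv d_{j+1}\pmod2 .
\end{equation}
Call $g$ \emph{even} if $d_0$ is even.

We add one more term to the sequence $d_j$. If $\mu=0$, put $d_{\ell+1}=D$. Suppose $\mu>0$. For each half $r_i^\ell$, let $\sigma_{ij}$ be the $d$-coordinate at level $j$ of its top end minus that of its bottom end. Fix a half $i_0$ for which $(\sigma_{i,\ell-1},\dots,\sigma_{i,0})$ is lexicographically least, and put
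\[
d_{\ell+1}=D+\tfrac12+\#\{\text{halves }i\ne i_0\text{ at which $g$ chooses the top end}\}.
\]
For $0\le j\le\ell+1$, let $\eps_j\in\{-,0,+\}$ be the sign of the last nonzero term of $d_0,\dots,d_{j-1}$, or $0$ if there is none. Put
\[
b_j=h_0-d_0+2(d_0+\dots+d_{j-1}).
\]

\begin{definition}\label{exceptional}
Each even end $g$, and each $0\le j\le \ell+1$ with $d_j\ne0$, contributes as follows:
\begin{itemize}
\item $s^{b_j}$ to $\pi_{\sgn d_j}$, if $\eps_j=0$;
\item $s^{b_j}$ to $\lambda$, if $\eps_j=+$ and $d_j<0$;
\item $s^{b_j-1}$ to $\lambda$, if $\eps_j=-$ and $d_j>0$.
\end{itemize}
If all the denominators are odd, then $\mu=0$, there is a single end, and there are further contributions. If $D<0$, add $1$ to $\pi_-$. If $D=0$, add $1$ to $\pi_+$ when $\eps_\ell\in\{-,0\}$, and add $1$ to $\pi_-$ when $\eps_\ell\in\{0,+\}$.
\end{definition}

Thus long knights correspond to sign changes in $d_0,\dots,d_{\ell+1}$.

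\subsection{Formula for the remaining summands.}
For each $i$ such that $r_i^\ell$ is not a half, put
\[
Z_i=m_{(r_i^\ell)'}(s,1/s),\qquad Y_i=\sum_{\text{ends }(h,k)\text{ of }(r_i^\ell)'}s^{h-k}.
\]
If $\mu>0$, the halves cut the cyclic sequence $(r_i^\ell)$ into $\mu$ \emph{groups}, which may be empty. For a group $c$, and for $k\ge1$, put
\[
Y_c=\prod_{i\in c}Y_i,\qquad B_c=\frac{\prod_{i\in c}Z_i-Y_c}{1+s},\qquad
\psi_k=\frac{\big((1+s)(1+s/w)\big)^{k-1}-(s+s/w)^{k-1}}{1+s^2/w}.
\]

\begin{definition}\label{torsion}
For a nonempty set $R$ of groups, let
\[
W_R=w^D(w/s)^\mu(1+s/w)^{\mu-|R|}\prod_{c\in R}B_c\prod_{c\notin R}Y_c .
\]
Then $\tau$ is $s$ times the coefficient of $w^1$ in $\sum_R\psi_{|R|}W_R$. In particular, $\tau=0$ if $\mu\le1$.
\end{definition}

For $f=\sum f_d(s)w^d$ and a power series $\Phi=\sum \Phi_d(s)z^d$, write $\langle f,\Phi\rangle=\sum f_d\Phi_d$. Let
\[
\Gamma=\frac{(1+s^2)(1+s^3)s^{-2}z^2}{(1-z)(1-z/s)(1+sz)(1+s^2z)},\qquad \Gamma_*=\frac{sz}{1+s^2z}.
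\]

\begin{definition}\label{knights}
Put $\rho=\rho_*+\sum_{j=0}^\ell\langle M_j,\Gamma\rangle$, where
\[
\rho_*=\begin{cases}
0&\mu=0,\ D<0,\\
1&\mu=0,\ D=0,\\
\big\langle w^D(w/s)(1+w/s)^{\mu-1}\prod_iZ_i,\ \Gamma_*\big\rangle&\mu>0.
\end{cases}
\]
Put
\begin{equation}\label{chi}
\chi=(1-s^{-1})M_0(s,1)+\frac{M_0(s,1)-M_0(s,1/s)}{s-1}.
\end{equation}
Then $\kappa_\pm$ are defined by
\begin{equation}\label{kappa}
\begin{aligned}
\rho&=\pi_++s\lambda+(1+s)(\kappa_++\tau),\\
s(\rho-\chi)&=\pi_-+\lambda+(1+s)(\kappa_-+s\tau).
\end{aligned}
\end{equation}
\end{definition}

\subsection{Orientations, grading shifts, and the main theorem.}
Let $E$ and $V$ be the tangles made of two horizontal and two vertical arcs. A crossing has slope $1$ if its $0$-smoothing is $V$, and slope $-1$ otherwise. We fix the following diagrams. Slope $0$ is $E$, and slope $\frac12$ is a stack of two crossings of slope $1$. For $0<|r|<\frac12$, stack two crossings of slope $\sgn r$ beneath the diagram of $r'$. For general $r$, add $\rd r$ horizontal twists to the right of the diagram of $r-\rd r$.

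Orient the resulting diagram of $L$ in any way. Let $\alpha$ be the sum of the signs of the crossings whose oriented smoothing is $V$, and let
\[
\beta=\alpha+\text{writhe}+1+\sum_i\nu(r_i).
\]

\begin{theorem}\label{main}
Theorem~\ref{intro} holds with these $\alpha,\beta$ and with the multiplicities of Definitions~\ref{exceptional}, \ref{torsion} and~\ref{knights}. If $\mu\le1$, and in particular if $L$ is a knot, then the reduced Bar-Natan complex, based at the top left end, is homotopy equivalent to $t^\alpha q^\beta C_L$.
\end{theorem}

\subsection{Examples.}
For $a\ge1$ we have $m_{1/a}=1+s^{-1}+\dots+s^{2-a}+s^{1-a}w$. To get $m_{-1/a}$, invert $s$ and $w$, and multiply by $s^{-1}$ if $a$ is even. For pretzel links, each step of the recursion shortens every strand of length at least three by two.

For $P(-4,5,7)$, the next level is $P(-2,3,5)$ and $\ell=1$. The even end has $(d_0,d_1,d_2)=(2,2,-\frac12)$. We obtain
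\[
\pi_+=s^{-13},\qquad\lambda=s^{-5},\qquad \kappa_+=s^{-12}(1+s+s^2+2s^3+2s^5).
\]
The coefficients of $\pi_++\kappa_++\lambda$ are $(1,1,1,1,2,0,2,0,1)$, which is the sequence defining $L_{4,5,7}$ in \cite{M1}.

For $P(2,5,-2,5)$ we find $\tau=s^{-3}$, while $\tau=0$ for $P(2,-2,5,5)$. The rational homologies of these mutants therefore differ in rank by four.

Finally, start from the slopes $(1,1,-\frac92)$. Repeatedly replace each slope $r$ by $r/(1+2|r|)$ and add, alternately, $(-2,-2,4)$ and $(2,2,-4)$. After $\ell$ steps we have a knot for which $d_\ell,d_{\ell-1},\dots$ is $-2,2,-2,\dots$. It has $\ell$ long knights.

\section{Preliminaries for the proof}

\subsection{Complexes of tangles.}
We work in Bar-Natan's cobordism category over $\Z[H]$, with dots satisfying $x^2=Hx$. Let $x_1,x_2,x_3,x_4$ be dots at the top left, bottom left, top right and bottom right ends, and put
\[
u=x_2-x_1,\quad v=x_1+x_2-H,\quad u^\perp=x_1-x_3,\quad v^\perp=x_1+x_3-H.
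\]
Then $uv=0$, and $u$ kills every map that factors through $V$. The composite of two saddles is $v$ on $E$ and $v^\perp$ on $V$. We write $\otimes$ for side-by-side gluing.

Normalize each crossing so that its smoothing $E$ is in bidegree $(0,0)$. A horizontal row of $d\ge0$ crossings of slope $1$ is then homotopy equivalent to
\[
Q_d=[\,V\to\cdots\xrightarrow{u^\perp}V\xrightarrow{v^\perp}V\xrightarrow{u^\perp}V\xrightarrow{\text{saddle}}E\,],
\]
with $d$ copies of $V$ and with $E$ in bidegree $(0,0)$; see \cite[\S6.2]{Kh} and \cite{Sc}. The mirror image is the dual complex $Q_{-d}$.

A complex of free abelian groups is \emph{split} if it is a sum of \emph{points} $\Z$ and \emph{bars} $\Z\xrightarrow{1}\Z$.

\begin{definition}
A \emph{datum} is a finitely generated free abelian group $M$, graded by a \emph{height} $h$ and a \emph{degree} $d$, with two differentials $\eta$ and $\xi=\xi^0+\xi^1$. Here $\eta$ has bidegree $(1,0)$ and $\xi^i$ has bidegree $(1,-i)$. Its \emph{series} counts generators by $s^hw^d$. The dual $M^\vee$ has negated gradings and transposed maps. The tensor product is defined by
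\begin{align*}
\xi(y\otimes y')&=\xi y\otimes y'+(-1)^{h(y)}y\otimes\xi y',\\
\eta(y\otimes y')&=\eta y\otimes y'+(-1)^{h(y)+d(y)}y\otimes\eta y'.
\end{align*}
Write $M_{[d]}$ for the part of degree $d$. Put $X(M)=\bigoplus_dM_{[d]}\otimes Q_d$, where a generator of height $h$ shifts by $s^h$. The differential is $\partial+u\xi+v\eta$, with Koszul signs, and $u\xi$ acts between the terms $E$.
\end{definition}

Note that $(M\otimes M')^\vee=M^\vee\otimes M'^\vee$.

\begin{lemma}\label{sum}
$X(M)\otimes X(M')\simeq X(M\otimes M')$.
\end{lemma}

\begin{proof}
On the left side, the terms involving $\xi$ and $\xi'$ are nonzero only on $E\otimes E$, where they have the required form. The term involving $\eta'$ is multiplied by $v_R=x_3+x_4-H$ acting on $Q_d$. Passing a crossing changes a dot $x$ to $H-x$ up to homotopy, so $v_R-(-1)^dv=[\partial,\theta]$ for some $\theta$. This $\theta$ factors through $V$, because $Q_d$ has only one $E$. Hence it is killed by $u$. It also commutes with dots, and $\eta'^2=0$. So conjugation by $1\pm\eta'\theta$ replaces $v_R$ by $(-1)^dv$ and changes nothing else.

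Now deloop $Q_d\otimes Q_{d'}$ and choose a homotopy equivalence with $Q_{d+d'}$. For degree reasons its component $E\to E$ is $\pm1$, and we may take it to be $1$. The other components, and the homotopies, factor through $V$. All these maps therefore commute with $u\xi$ and $v\eta$, and they give the equivalence.
\end{proof}

Let $I$ be a single $\eta$-bar, with series $1+s$, and let $F$ be a single $\xi^1$-bar, with series $1+s/w$. For $k\ge0$, let $U_k$ have generators $e_0,\dots,e_k$ and $f_1,\dots,f_k$, with $e_j$ in bidegree $(-j,0)$ and $f_j$ in bidegree $(-j-1,1)$. The nonzero maps are
\[
\xi^1f_j=e_j,\qquad \eta e_j=e_{j-1}\ (j\text{ odd}),\qquad\eta f_j=f_{j-1}\ (j\text{ even}).
\]
Put $U_{-k}=U_k^\vee$. For every $k$, the datum $U_k$ has series $u_k$. Its $\xi^1$-homology is generated by $e_0$, and its $\eta$-homology by one generator in bidegree $(-k-\bar k,\bar k)$.

For a datum $M$, let $\underline M_k$ be the $\eta$-complex $M_{[k]}$ moved to degree $0$, with $\xi=0$. Define
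\[
\ex M=\bigoplus_k\underline M_k\otimes U_k ,
\]
where $\xi^0$ is the differential $\xi$ of $M$, acting on $\bigoplus_k\underline M_k\otimes e_0=M$.

\begin{lemma}\label{twist}
If $M$ lies in degrees $\ge0$, stacking two crossings of slope $1$ beneath $X(M)$ gives $q^2X(\ex M)$, up to homotopy. Dually, if $M$ lies in degrees $\le0$, two crossings of slope $-1$ give $q^{-2}X(\ex M)$.
\end{lemma}

\begin{proof}
The two crossings have complex $qW$, where
\[
W=[V\xrightarrow{\text{saddle}}E\xrightarrow{u}E]=X((w/s)F).
\]
Stacking $W$ beneath $V$ gives $W$. Stacking it beneath $E$ gives $E\to E\sqcup\bigcirc\to E\sqcup\bigcirc$. Merging the last circle with the lower arc is a homotopy equivalence from this complex to $qE$, and it commutes with the operators $u$ and $v$ of the upper copy of $E$.

The terms $E$ of $X(M)$ form a subcomplex, and we apply this equivalence to it. Up to the shift $q^2$, we obtain
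\[
\bigoplus_k\underline M_k\otimes[\,W_k\to\dots\to W_1\to E\,],\qquad W_j=W.
\]
The arrow $W_j\to W_{j-1}$ is $u^\perp$ for even $j$ and $v^\perp$ for odd $j$. The arrow $W_1\to E$ is $v$ on the last term of $W_1$. In addition, $u\xi$ acts on the final terms $E$. The map $\eta$ is multiplied by $v$ on the final $E$, and by $2x_1-H=v-u$ on each $W_j$.

In $W$, let $\theta_0$ be the saddle from the middle term to $V$, and let $\theta_1$ be the identity from the last term to the middle term. Let $v'$ be $v$ on the first two terms and zero on the last, and let $v''=v-v'$. Then
\[
u=[\partial,\theta_1],\qquad v^\perp=v''+[\partial,\theta_0-\theta_1],\qquad u^\perp=v'-[\partial,\theta_0].
\]
We conjugate three times. First, $1\pm\eta\theta_1$ changes $v-u$ to $v$. Here $\theta_1$ commutes with dots and is killed by $W_1\to E$. Second, $\theta_0-\theta_1$, placed along the arrows $v^\perp$, changes them to $v''$. Third, $\theta_0$, placed along the arrows $u^\perp$, changes them to $v'$. In the last two steps the homotopy composes to zero with the neighbouring arrows. No homotopy touches the final $E$, so nothing else changes.

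The result is $X(\ex M)$, with $W_j$ accounting for $f_j$ and $e_j$. The signs of the arrows are immaterial, since $U_k$ is a path.
\end{proof}

Define $M(0)=\Z$, $M(\frac12)=(w/s)F$, $M(r+1)=wM(r)$, and $M(r)=\ex M(r')$ for $0<|r|<\frac12$. Induction on the denominator gives the following facts.
\begin{enumerate}
\item[(i)] $M(r)$ has series $m_r$ and lies in degrees $\lfloor r\rfloor$ and $\lceil r\rceil$.
\item[(ii)] $\eta$ is split, and its points are the ends of $r$. Two ends have different degrees.
\item[(iii)] $\xi$ is split. Its homology is $\Z$ in height $0$ if the denominator is odd, and zero otherwise. The map $\xi^1$ is split too.
\item[(iv)] Some change of signs of the generators fixes $\xi$ and negates $\eta$.
\end{enumerate}
By Lemmas~\ref{sum} and~\ref{twist}, the diagram of slope $r$ has complex $q^{\nu(r)}X(M(r))$. We write $M^j=\bigotimes_iM(r_i^j)$. Its series is $M_j$, and the ends of $L$ form a basis of its $\eta$-homology.

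\subsection{Closures and markings.}
Close up $X(M)$ and set $x_1=0$. Then $E$ becomes $S=\Z[u,v]/(uv)$, with $H=u-v$, and $V$ becomes $S/u$. Call the resulting complex $C(M)$, graded so that $1\in S$ has $q$-degree $0$. The substitution $x\mapsto x-x_1$, $H\mapsto H-2x_1$ identifies the unreduced closure with $\widehat{C(M)}$; this is Naot's observation \cite{Na}, see also \cite{ILM}.

Khovanov's normalization of a crossing of sign $\pm$ differs from ours by $q^{\pm1}$, and by a further $(qt)^{\pm1}$ if its oriented smoothing is $V$. Hence
\begin{equation}\label{closure}
\text{the reduced Bar-Natan complex of $L$ is }t^\alpha q^\beta C(M^0).
\end{equation}

Call a generator \emph{upper} if its bidegree is $s^h$, and \emph{lower} if it is $q^{-2}s^h$. Put $S_+=S/u$ and $S_-=vS$. These are free of rank one over $\Z[H]$, on an upper and a lower generator respectively, and $v=-H$ on both.

In the closure $u^\perp=0$ and $v^\perp=v$. So for $d>0$, the closure of $Q_d$ is the direct sum of $[S_+\xrightarrow{v}S]\simeq S/v$, some upper knights, and, if $d$ is even, a copy of $S_+$ in homological degree $-d$. For $d<0$ we get $[S\to S/u]\simeq uS$, some lower knights, and a copy of $S_-$ if $d$ is even. The Euler characteristic, counting an upper generator as $s^h$ and a lower one as $-s^{h-1}$, is
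\[
1-s^{-1}+\frac{1-s^{-d}}{s-1}.
\]
Thus \eqref{chi} is the Euler characteristic of $C(M^0)$.

Since $H$ is null-homotopic on a knight, the knights split off from $C(M)$, whatever $\eta$ is. What remains has the following description. A generator of bidegree $(h,d)$ carries:
\begin{itemize}
\item a \emph{$u$-module} $S/v$ or $uS$ in homological degree $h$, if $d>0$ or $d<0$ respectively;
\item a \emph{$v$-module} $S_{\sgn d}$ in homological degree $h-d$, if $d\neq0$ is even;
\item a single module $S$ playing both roles, if $d=0$.
\end{itemize}
The differential is $u\xi$ on $u$-modules and $v\eta$ on $v$-modules.

Suppose $\eta$ is split. A \emph{marking} $\eps$ assigns $-$, $0$ or $+$ to each point $g$ of even degree. The complex $C(M;\eps)$ is obtained from $C(M)$ as follows. If $\eps(g)=-$, add a copy of $S_-$, mapping to the $v$-module of $g$ by multiplication by $v$. If $\eps(g)=+$, add a copy of $S_+$, to which that module maps by multiplication by $v$.

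\begin{lemma}\label{invariance}
Suppose that $\xi^1$ is split and that $N=H(M,\xi^1)$ lies in a single degree. Then $C(M;\eps)$ depends, up to homotopy, only on $(M,\xi^1,\eta)$, on the differential $\xi_N$ induced by $\xi^0$ on $N$, and on the subgroups of $H(M,\eta)$ spanned by $\{\eps<0\}$ and by $\{\eps\le0\}$.
\end{lemma}

\begin{proof}
Choose a splitting of $\xi^1$. Gaussian elimination of its bars conjugates $\xi$ to $\xi^1+\xi_N$ by an automorphism $1+\phi$, where $\phi$ preserves height and raises degree. The correction terms on $N$ raise degree, so they vanish. Let $\phi$ act on the $u$-modules, through the maps $uS\subset S\to S/v$. It kills multiples of $v$, and $v$ kills its image. So $1+\phi$ commutes with $v\eta$ and with the marking arrows.

The marking arrows come from $\eta$-chain maps $i\colon\Z^a\to M$ and $p\colon M\to\Z^b$ with $pi=0$. The two subgroups determine these maps up to homotopy and changes of basis. Changing $i$ by $\eta\theta$ is a change of basis in $C(M;\eps)$ provided $p\theta=0$. We can arrange this by letting $\theta$ take values in the sources of the bars. The argument for $p$ is dual.
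\end{proof}

Now let $\xi=\xi^1+\xi_N$. A $\xi^1$-bar from degree $1$ to degree $0$ gives $S/v\xrightarrow{u}S$, which we replace by its cokernel $S_+$. A bar from degree $0$ to degree $-1$ gives $S\xrightarrow{u}uS$, which we replace by its kernel $S_-$. The $u$-modules of any other bar form a knight.

After this simplification, every generator of even degree has $v$-module $S_+$ or $S_-$, except that generators of $N$ in degree $0$ keep $S$. We call the sign its \emph{type}. In degree $0$, targets of $\xi^1$ have type $+$ and sources have type $-$. An $\eta$-bar gives
\begin{equation}\label{types}
\begin{array}{ll}
\text{a knight}&\text{between equal types},\\
\text{a long knight}&\text{from type $-$ to type $+$},\\
\text{an acyclic complex}&\text{from type $+$ to type $-$}.
\end{array}
\end{equation}
Let $\Pi(\sigma,\eps,b)$ be the module $S_\sigma$ in homological degree $b$, with marking $\eps$. It is a pawn if $\eps=0$ and a knight if $\eps=\sigma$. Also $\Pi(-,+,b)=s^b\mathsf L$ and $\Pi(+,-,b)=s^{b-1}\mathsf L$.

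\subsection{Tensor products of modules.}
In this subsection $\xi$ means $\xi^1$. Let
\[
A=\Z\langle\xi,\eta\rangle/(\xi^2,\ \eta^2,\ \xi\eta\xi\eta+\eta\xi\eta\xi).
\]
This is a Frobenius algebra of rank eight over $\Z$, with socle generated by $\xi\eta\xi\eta$. A \emph{module} is a bigraded $A$-module that is free of finite rank over $\Z$. It is a datum with $\xi^0=0$. Each $M(r)$ has an underlying module, by (i).

Tensor products of modules are modules. Indeed, write $\xi=\xi_1+\xi_2$ and $\eta=\eta_1+\eta_2$ on a tensor product. Then $\eta_2$ commutes with $\xi_1$, and the other three mixed pairs anticommute. The mixed terms of $\xi\eta\xi\eta$ add up to
\[
\xi_1\eta_2\xi_2\eta_2-\eta_1\xi_2\eta_2\xi_2-\eta_1\xi_1\eta_1\xi_2+\xi_1\eta_1\xi_1\eta_2+\xi_1\eta_1\eta_2\xi_2+\eta_1\xi_1\xi_2\eta_2 ,
\]
and those of $\eta\xi\eta\xi$ add up to the negative of this.

Let $\Lambda=A/A\eta$, with basis $a_0\xrightarrow{\xi}a_1\xrightarrow{\eta}a_2\xrightarrow{\xi}a_3$, and let $\Lambda'=A/A\xi$. For any module $Y$, the map
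\begin{equation}\label{identity}
A\otimes_{\Z[\eta]}Y\to Y\otimes\Lambda,\qquad a\otimes y\mapsto a(y\otimes a_0),
\end{equation}
is triangular with diagonal entries $\pm1$, and so is an isomorphism. The same holds for $\Lambda'$, for $A$, and with the factors reversed. In particular, tensoring with $A$ gives a free module, and so do $I\otimes\Lambda$, $F\otimes\Lambda'$ and $\Lambda'\otimes F$.

Write $Y\approx Y'$ if $Y$ and $Y'$ become isomorphic after adding free modules. The syzygy operation $\Omega$ is invertible up to $\approx$, and it commutes with tensoring on either side. We use the following cancellation property:
\begin{equation}\label{cancel}
\text{if $Y\approx Y'$ and $\xi\eta\xi\eta Y'=0$, then $Y\cong Y'\oplus\text{free}$.}
\end{equation}
To see this, note that the image of $\xi\eta\xi\eta$ on $Y$ is a summand over $\Z$. As $A$ is Frobenius, $Y=Y''\oplus\text{free}$ with $\xi\eta\xi\eta Y''=0$. An endomorphism of $Y''$ or $Y'$ that factors through a free module has image in the span of the images of $\xi$ and $\eta$, and so is nilpotent. Hence $Y''\cong Y'$.

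To attach a \emph{down-hook} at an $\eta$-point $y$, adjoin a shifted copy of $\Lambda$ and set $\eta a_0=y$. The new point is $a_3$. Dually, an \emph{up-hook} has $\eta y=a_3$ and new point $a_0$. A hook changes the degree of the point by $\pm2$ and preserves $h+d$. A \emph{tail} is a possibly empty sequence of hooks in one direction, each attached at the point left by the previous one. Its last point is its \emph{tip}.

\begin{lemma}\label{modules}
Let $U=U_{k_1}\otimes\dots\otimes U_{k_p}$, $k=\sum k_i$ and $d=\sum\bar k_i$.
\begin{enumerate}
\item[(a)] Let $N$ be an $\eta$-complex in degree $0$, and let $N'$ be $N$ with $\eta$ multiplied by $(-1)^k$. Then $U_k\otimes N\cong N'\otimes U_k$. The isomorphism induces the identity on $\xi$-homology, and the flip, up to signs, on $\eta$-homology.
\item[(b)] $U$ is the sum of a free module and $U_k$ with a tail whose tip has degree $d$. Also $I\otimes U\cong(I\otimes U_k)\oplus\text{free}$. Both isomorphisms can be chosen to induce the identity on $\xi$-homology.
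\item[(c)] $U_k\otimes F\cong F\otimes U_k$. The module $F\otimes U$ is the sum of a free module and $s^{-k}F$ with a tail at each generator. If $G=I\otimes F$, then $G\otimes U\cong s^{-k}G\oplus\text{free}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By duality assume $k\ge0$. The flip with Koszul signs identifies $U_k\otimes N$ with $N\otimes U_k$, except that $\eta_N$ is multiplied by the degree sign $(-1)^{\deg}$ of $U_k$. Define $\theta e_{j-1}=2e_j$ and $\theta f_{j-1}=-2f_j$ for $j\equiv k\pmod2$, and let $\theta$ vanish on the other generators. Then
\[
\theta\xi+\xi\theta=0,\qquad\theta\eta+\eta\theta=(-1)^{\deg}-(-1)^k .
\]
Conjugate by $1+\eta_N\otimes\theta$. The statement on $\xi$-homology holds because $\theta e_0$ is a $\xi$-boundary.

(b) Let $\Theta$ be $\Z$ with an up-hook, so that $\Theta^\vee$ is an extension of $\Lambda$ by $\Z$, up to shift. Suppose $\eta$ is split on $Y$. By \eqref{identity}, $Y\otimes\Lambda$ is a free module plus one copy of $\Lambda$ for each point $y$. The free part splits off from $Y\otimes\Theta^\vee$, and $\eta(y\otimes a_0)=\pm y$. So $Y\otimes\Theta^\vee$ is a free module plus $Y$ with a down-hook at each point, provided $\xi\eta\xi$ kills the points. This proviso holds for $U_k$, for $F$, and after attaching down-hooks to either. Dually, $\Theta$ attaches up-hooks. The same argument with $\xi$ and $\eta$ exchanged gives $U_k\otimes U_2\approx U_{k+2}$ for $k\ge0$.

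On $U_1\otimes U_{-1}$, the element $\xi\eta\xi\eta$ sends the lowest generator to $\pm$ the highest, since only one term of its expansion survives. The rank is nine, so $U_1\otimes U_{-1}\cong\Z\oplus\text{free}$. The same holds in the other order. Up to shifts, $U_2=A/A\eta\xi$ and $\Theta^\vee=A/A\xi\eta$, with $A\eta\xi=U_1$ and $A\xi\eta=U_{-1}$. Hence $U_2\approx\Omega^{-1}U_1$ and $\Theta\approx\Omega U_1$, up to shifts.

It follows that $U_1$ and $U_2$ generate a commutative group modulo $\approx$, in which
\[
U_k\approx U_2^{(k-\bar k)/2}U_1^{\bar k},\qquad\Theta\approx U_1^2U_2^{-1}.
\]
There are no shifts here, because all these modules have their $\xi$-homology in bidegree $(0,0)$. Therefore $U\approx U_k\otimes\Theta^{(d-\bar k)/2}$, and \eqref{cancel} gives the first claim. The induced map on $\xi$-homology is $\pm1$, and we may fix the sign. The second claim follows because $I\otimes\Lambda$ is free.

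(c) Up to shifts, $U_2$ is an extension of $\Lambda'$ by $\Z$, and $U_1=s^{-3}w\ker(\Lambda'\to\Z)$. So tensoring $F$ on either side with $U_2$ gives $s^{-2}F$, and with $U_1$ gives $s^{-3}w\,\Omega F$, modulo $\approx$. By inspection, the rank six module $F\otimes U_1$ is $s^{-1}F$ with an up-hook at the target of its bar. Now write
\[
U\approx U_2^{(k-\bar d)/2}\,U_1^{\bar d}\,\Theta^{(d-\bar d)/2}.
\]
Using duality and \eqref{cancel}, we get the description of $F\otimes U$. The same description applies to $U_k\otimes F$ and $F\otimes U_k$, which have equal series and so are isomorphic.

Finally, put $\zeta=\xi\eta+\eta\xi$. Then $\zeta^2=0$ and $G=A/A\zeta$, so $\Omega G=A\zeta=(s^2/w)G$. Thus $G\otimes U_1\approx s^{-1}G$ and $G\otimes U_2\approx s^{-2}G$.
\end{proof}

\begin{lemma}\label{tail}
Let a tail have its tip in bidegree $(h,d)$. If $d$ is odd, the $v$-modules of its hooks contribute only knights. Suppose $d$ is even, the tip is marked $\eps$, and the tail is attached at a point of type $\sigma$. Then, up to knights, the $v$-modules of this point and of the tail contribute
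\[
\Pi(\sigma,\eps,h)\quad\text{if }d=0,\qquad
\Pi(\sgn d,\eps,h-d)\oplus\Pi(\sigma,\sgn d,h+d)\quad\text{if }d\ne0.
\]
\end{lemma}

\begin{proof}
If $d$ is odd, only the bars $a_1\to a_2$ have even degree, and these give knights or are acyclic by \eqref{types}. If $d$ is even, the generators $a_0$ and $a_3$ of a hook have the same type. The type changes along the tail only when the tail leaves degree $0$ towards the side opposite to $\sigma$. This happens once if $\sgn d=-\sigma$, at a point of height $h+d$, and otherwise not at all. Apply \eqref{types} to each attaching bar.
\end{proof}

To count knights, let $\rho(M)$ be the Poincar\'e polynomial in $s$ of the upper part of the homology of $C(M)/(2,H)$. Put $\delta(M)=\rho(M)-\langle M,\Gamma\rangle$, where the pairing is applied to the series of $M$.

\begin{lemma}\label{count}
If $Y$ is free, then $C(Y)$ is a sum of knights and $\delta(Y)=0$. Attaching a hook does not change $\delta$. Moreover, $\delta(w^dF)=\langle w^d,\Gamma_*\rangle$.
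\end{lemma}

\begin{proof}
The simplified complex of $w^d\Lambda$ is entirely upper for $d\ge2$, acyclic for $d=1$, and entirely lower for $d\le0$. For $d\ge2$, $\rho$ therefore equals the Euler characteristic, which is
\[
(1+s^2)(1+s^3)(s^{-2}+\dots+s^{-d}).
\]
These are the coefficients of $(1+sz)(1+s^2z)\Gamma$. Since $\Lambda$ has series $(1+s/w)(1+s^2/w)$, we get $\delta(w^d\Lambda)=0$ for all $d$.

In degree $0$, an attaching bar either starts at type $-$ or ends at type $+$. In other even degrees it joins equal types. So it is always a multiple of $H$, and it does not affect $\rho$. The module $A$ consists of two copies of $\Lambda$ joined by two $\eta$-bars between equal types. This gives $\delta=0$ for free modules, and \eqref{types} shows that only knights occur.

The simplified complex of $w^dF$ is upper for $d\ge1$ and lower for $d\le0$. Comparing Euler characteristics with those of $w^d\Lambda$, we find that $\delta(w^dF)+s^2\delta(w^{d-1}F)=0$ for $d\ge2$. Also $\delta(wF)=s$, and $\delta(w^dF)=0$ for $d\le0$.
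\end{proof}

\subsection{Proof strategy.}
We pass from $M^j$ to $M^{j+1}$ one level at a time. Each step splits off knights and at most one further piece for each even end, and it leaves behind the marking $\eps_{j+1}$. The last level is treated in Section~\ref{nohalves} if $\mu=0$, and in Section~\ref{halves} if $\mu>0$. This identifies all summands other than knights. We compute $\rho(M^0)$ along the way.

The two equations \eqref{kappa} then count the upper and the lower generators of $C_L$ modulo $(2,H)$. So they determine the knights, and Theorem~\ref{main} follows from \eqref{closure}.

\section{Proof of the general formula for $\mu=0$}\label{nohalves}

\subsection{Descending one level.}
The results of this subsection hold for every value of $\mu$.

\begin{proposition}\label{structure}
Suppose that no $r_i^j$ is a half. Put $D_j=\sum_i\rd{r_i^j}$ and $M'=\bigotimes_iM((r_i^j)')$. As a module, $M^j$ is the sum of a free module and $w^{D_j}\ex M'$ with a tail at each $\eta$-point. The isomorphism sends each end to $\pm$ the tip of its tail, and it respects the differential $\xi_N$.
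\end{proposition}

\begin{proof}
The shifts $w^{\rd{r_i^j}}$ change only the sign of $\eta$ on later factors, and we remove these signs by (iv). Then $w^{-D_j}M^j$ is the sum, over $(k_1,\dots,k_n)$, of the modules
\[
\underline{M((r_1^j)')}_{k_1}\otimes U_{k_1}\otimes\dots\otimes\underline{M((r_n^j)')}_{k_n}\otimes U_{k_n}.
\]
Move the factors $U_{k_i}$ to the right by Lemma~\ref{modules}(a). This multiplies $\eta$ on the $i$th remaining factor by $(-1)^{k_1+\dots+k_{i-1}}$, which is exactly the sign in the tensor product $M'$. The $\eta$-complex on the left is split, and by (ii) it has at most one point. Apply Lemma~\ref{modules}(b) to this point and to each bar.

Every step induces the identity on $\xi^1$-homology. By the K\"unneth formula this homology is $M'$, placed in degree $D_j$, and $\xi_N$ is the differential $\xi$ of $M'$.
\end{proof}

\begin{proposition}\label{descent}
For $j<\ell$ we have $\rho(M^j)=\langle M_j,\Gamma\rangle+\rho(M^{j+1})$, and
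\[
C(M^j;\eps_j)\simeq C(M^{j+1};\eps_{j+1})\oplus\text{knights}\oplus\bigoplus_{g\text{ even},\ d_j\ne0}\Pi(\sgn d_j,\eps_j,b_j).
\]
\end{proposition}

\begin{proof}
Here $D_j=0$ and $M'=M^{j+1}$. By Lemma~\ref{invariance}, we may replace $M^j$ by the datum of Proposition~\ref{structure}.

First consider $\ex M'$ without the tails. In $U_k$ with $k>0$, the simplification of the bars $f_i\to e_i$ leaves $S$ at $e_0$ and $S_+$ at $e_1,\dots,e_k$. The map $e_i\to e_{i-1}$ is $v$ for odd $i$ and zero for even $i$. This is exactly the closure of $Q_k$. The case $k<0$ is dual. So $C(\ex M')\simeq C(M')$, and the $v$-modules of corresponding even ends are identified.

Since $\ex M'$ lies in degrees at most $1$, we get $\delta(\ex M')=\rho(M')$. Lemma~\ref{count} now gives the first claim.

Let $g$ be even. Then $d_{j+1}$ is even, so the tail of $g$ starts in degree $0$. If $d_j=0$, the tail is empty and the marking $\eps_j=\eps_{j+1}$ stays in place. If $d_j\ne0$, all its hooks have type $\sgn d_j$. The first attaching bar is then precisely the marking arrow for $\eps_{j+1}=\sgn d_j$, and the later ones give knights. The tip splits off as $\Pi(\sgn d_j,\eps_j,h_j-d_j)$, and $h_j-d_j=b_j$ by \eqref{hd}. The tails of odd ends and the free summand give only knights.
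\end{proof}

\subsection{The last level.}
Let $\mu=0$ and $D<0$, and apply Proposition~\ref{structure} and Lemma~\ref{invariance} at level $\ell$. The datum $w^D\ex M'$ lies in degrees at most $0$, and its generators of degree $0$ are sources of $\xi^1$. So its simplified complex is entirely lower, and $\delta(M^\ell)=0=\rho_*$.

The $u$-modules of $N=M'$ have the split differential $u\xi_N$. By (iii) they give knights, together with one lower pawn in homological degree $0$ if all denominators are odd. Every generator of even degree in $w^D\ex M'$ has type $-=\sgn d_{\ell+1}$, so its $\eta$-bars give knights. By Lemma~\ref{tail} and the equation $b_{\ell+1}=h_\ell+d_\ell$, each even end contributes, up to knights,
\begin{equation}\label{last}
\bigoplus_{j\in\{\ell,\ell+1\},\ d_j\ne0}\Pi(\sgn d_j,\eps_j,b_j).
\end{equation}
Together with Proposition~\ref{descent}, these are the summands listed in Definition~\ref{exceptional}.

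If $\mu=0$ and $D=0$, all $r_i^\ell$ are integers and $M^\ell=\Z$. Then $C(M^\ell)=S$ is an upper pawn plus a lower pawn, so $\delta(M^\ell)=1=\rho_*$. With the marking $-$ we get $[vS\xrightarrow{v}S]$, which is an upper pawn plus a knight. With the marking $+$ we get $[S\xrightarrow{v}S/u]$, which is a lower pawn plus a knight. This again agrees with Definition~\ref{exceptional}, and proves Theorem~\ref{main} for $\mu=0$. \qed

\section{Proof of the general formula for $\mu>0$}\label{halves}

Now $\xi^1$ is acyclic on $M^\ell$. By Lemma~\ref{invariance} we may treat $M^\ell$ as a module, and we write $\xi$ for $\xi^1$. For each entry $r=r_i^\ell$ that is not a half, split the complexes $\underline{M(r')}_k$ into points and bars. This writes $M^\ell$ as a sum of shifted tensor products. Each has $\mu$ factors $F$, some factors $I$, and some factors $U_k$. By Lemma~\ref{modules}(a) and (c), the factors $U_k$ can be moved past the others. Let $U$ denote their product.

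\subsection{Summands with no factor $I$.}
Such a summand is a shift of $F^{\otimes\mu}\otimes U$, and all ends lie in summands of this kind. Moving the $U_k$ preserves the ends up to sign, because the two points of $F\otimes U_k$ have different degrees.

Let $y$ be a basis monomial of $F^{\otimes\mu}$ with the top generator in position $i_0$. Let $y_i$ be the result of replacing the top generator in position $i$ by the bottom one. The pairs $y,\xi y$ split $F^{\otimes\mu}$ into copies of $F$, and
\[
\xi y=\pm y_{i_0}+\sum_{i\ne i_0}\pm y_i ,
\]
where the sum is over the top positions of $y$. For the corresponding ends,
\[
d_j(y_i)-d_j(y_{i_0})=\sigma_{i_0j}-\sigma_{ij}.
\]
The marking $\eps_\ell$ is the lexicographic sign of $(d_{\ell-1},\dots,d_0)$. So the choice of $i_0$ gives $\eps_\ell(y_i)\le\eps_\ell(y_{i_0})$. Replacing $y_{i_0}$ by $\xi y$ therefore preserves the two subgroups in Lemma~\ref{invariance}, and we may treat the copies of $F$ separately.

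The copy containing an end $g$ occupies the degrees $d_{\ell+1}(g)\pm\frac12$. So its generator of even degree has type $\sgn d_{\ell+1}$. By Lemma~\ref{modules}(c), tensoring with $U$ shifts heights by $s^{-k}$ and adds tails and a free module. Lemma~\ref{tail} shows that each even end contributes \eqref{last}, and that everything else consists of knights. This accounts for Definition~\ref{exceptional}.

\subsection{Summands with a factor $I$.}
These have no $\eta$-homology and hence no markings. By Lemma~\ref{sum}, a cyclic permutation of tensor factors does not change the unreduced closure $\widehat C$. It preserves $\rho$ as well, because $\widehat C/(2,H)=(q+q^{-1})\,C/(2,H)$. Moving a factor $I$ from the last place to the first even preserves $C$, since both closures are the cone of $v$. When $\mu=1$, this is the only cyclic move we need.

Let $R$ be the set of groups that contain a factor $I$. We use cyclic permutations, Lemma~\ref{modules}(c), and the isomorphisms
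\[
I\otimes I\cong(1+s)I,\qquad F\otimes F\cong(1+s/w)F.
\]
They turn the summand into a free module plus shifted copies of $G^{\otimes|R|}$, where $G=I\otimes F$, and each $U_k$ is replaced by $s^{-k}$. With this weight, $Z_i$ counts the generators of the $i$th $\eta$-complex and $Y_i$ counts its points. So $Y_c$ and $B_c$ count the points and the bars of the product over a group $c$. The total multiplicity of $G^{\otimes|R|}$ arising from $R$ is therefore $W_R$.

The algebra $A$ is a free right module over $\Z[\zeta]/\zeta^2$, with basis $1,\xi,\eta,\xi\eta$. Let $G_2$ be the module induced from $\Z y\oplus\Z y'$, where $\zeta y=2y'$ and $y$ has bidegree $(0,0)$.

\begin{lemma}\label{bands}
$G^{\otimes k}\cong(s+s/w)^{k-1}G\oplus\psi_kG_2$.
\end{lemma}

\begin{proof}
Write $\xi=\sum\xi_i$ and $\eta=\sum\eta_i$, with one term for each factor $G$. The $\xi_i$ anticommute with each other, and so do the $\eta_i$. The operators $\xi_i$ and $\eta_j$ commute if $i<j$ and anticommute otherwise. Hence $\zeta=2\omega_k$, where $\omega_k=\sum_{i<j}\xi_i\eta_j$.

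Let $O_k$ be spanned by the monomials in $\xi_1,\dots,\xi_{k-1},\eta_2,\dots,\eta_k$ applied to the generator. It is preserved by $\omega_k$. Since $\xi$ and $\eta$ can replace $\xi_k$ and $\eta_1$ in a monomial basis, $G^{\otimes k}$ is induced from $(O_k,2\omega_k)$.

Put $\Xi=\xi_1+\dots+\xi_{k-1}$. Then $\omega_k=\omega_{k-1}+\Xi\eta_k$ and
\[
O_k=O_{k-1}\oplus\Xi\eta_kO_{k-1}\oplus\Xi O_{k-1}\oplus\eta_kO_{k-1}.
\]
The operator $\omega_{k-1}$ anticommutes with $\eta_k$. It commutes with $\Xi$: if $\Xi_j=\sum_{i<j}\xi_i$, then $\Xi_j\eta_j\Xi=\Xi_j(2\Xi_j-\Xi)\eta_j=\Xi\,\Xi_j\eta_j$.

So the first two summands form the cone of an isomorphism, and the last two are copies of $O_{k-1}$ shifted by $s/w$ and by $s$. By induction, $(O_k,\omega_k)$ is split and its points have series $(s+s/w)^{k-1}$. The whole of $O_k$ has series $((1+s)(1+s/w))^{k-1}$, so there are $\psi_k$ bars. Points induce $G$ and bars induce $G_2$.
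\end{proof}

The two $\eta$-bars of $G$ join equal types, so $C(w^dG)$ is a sum of knights. In $G_2$, the map $\eta$ is split and acyclic in each degree. It respects types unless the middle degree is $0$. So $C(w^dG_2)$ is a sum of knights for $d\ne1$.

For $d=1$, the generators of degree $0$ are $\xi y$ and $\xi\eta y$, of type $+$, and $y'$ and $\eta y'$, of type $-$. The differential $v\eta$ is
\[
\xi y\mapsto2(vy')-v(\xi\eta y),\qquad
\xi\eta y\mapsto2(v\eta y'),\qquad
vy'\mapsto v(v\eta y').
\]
This is the Koszul complex on $2$ and $v=-H$, starting in height $1$. So $C(wG_2)\simeq s\mathsf T$, and the multiplicity of $\mathsf T$ is the polynomial $\tau$ of Definition~\ref{torsion}.

\subsection{Counting knights.}
Modulo $H$, the complex of $G$ is that of $(1+s)F$. Modulo $2$, the module $G_2$ is $(1+s^2/w)G$. Tails and free modules do not affect $\delta$. So, for the purpose of computing $\delta$, every summand of $M^\ell$ may be replaced by copies of $F$, with $I$ counted as $1+s$ and $U_k$ as $s^{-k}$. The total multiplicity of $F$ is
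\[
w^D(w/s)^\mu(1+s/w)^{\mu-1}\prod_iZ_i=w^D(w/s)(1+w/s)^{\mu-1}\prod_iZ_i .
\]
By Lemma~\ref{count}, $\delta(M^\ell)=\rho_*$. Proposition~\ref{descent} then gives $\rho(M^0)=\rho$.

We have now shown that $\widehat{C(M^0)}\simeq\widehat{C_L}$, and that $C(M^0)\simeq C_L$ if $\mu=1$. A Montesinos knot has at most one even denominator, so it has $\mu\le1$. This completes the proof of Theorems~\ref{main} and~\ref{intro}. \qed

\end{document}
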